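\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}

\title{A gap in Miyaoka's inequality for minimal fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is a universal constant $\varepsilon>0$ such that every good minimal model $X$ of dimension four satisfies either $c_1^2c_2(X)=0$ or $c_1^2c_2(X)\geq\varepsilon$. The corresponding statement for threefolds was conjectured by Koll\'ar, and its proof was completed by Hao and Schreieder.
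\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $X$ be a minimal model of dimension $n$, that is, a complex projective $\Q$-factorial variety with terminal singularities and nef canonical divisor. Since $X$ is smooth in codimension two, the Chern number
$$
\gamma(X):=K_X^{n-2}\cdot c_2(X)
$$
is well-defined, and a theorem of Miyaoka \cite{Miy87} says that $\gamma(X)\geq 0$. This number is only rational, and the Cartier index of $K_X$ is unbounded as soon as $n\geq 3$. One is thus led to ask whether the positive values of $\gamma$ can accumulate at zero.

Koll\'ar conjectured that this does not happen for threefolds \cite[Conj.3.5]{Kol94}. After work of Koll\'ar and Grassi \cite{Kol94,Gra94}, the conjecture was proved by Hao and Schreieder \cite[Thm.1.5]{HS21}. Their paper also classifies, in every dimension, the good minimal models with $\gamma=0$. To our knowledge the existence of a gap has remained open in all dimensions $n\geq 4$. We settle the first of these cases. Recall that a minimal model is good if $K_X$ is semiample.

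\begin{theorem}\label{theoremmain}
There exists a constant $\varepsilon>0$ such that every good minimal model $X$ of dimension four satisfies
$$
K_X^2\cdot c_2(X)=0\qquad\mbox{or}\qquad K_X^2\cdot c_2(X)\geq\varepsilon.
$$
\end{theorem}

A minimal fourfold with $\kappa(X)\geq 1$ is good by \cite{Lai11}. The recently announced abundance theorem (cf.\ \cite{OAI26}) makes the hypothesis superfluous in general, but we do not use it.

In arbitrary dimension we obtain the gap with one exception.

\begin{theorem}\label{theoremgeneral}
For every $n\geq 3$ there exists a constant $\varepsilon_n>0$ with the following property. If $X$ is a good minimal model of dimension $n$ such that $0<\gamma(X)<\varepsilon_n$, then $\kappa(X)=n-1$ and the general fibres of the Iitaka fibration are isomorphic to a fixed elliptic curve.
\end{theorem}

Theorem \ref{theoremgeneral} follows rather quickly from known boundedness results, and the real problem is the isotrivial case. There $X$ is birational to a quotient $(T\times E)/G$, with $E$ an elliptic curve and $T$ a canonical model of dimension $n-1$ \cite[Thm.1.6]{HS21}. For $n=3$ the surface $T$ is Gorenstein, and Hao and Schreieder deduce that $12K_X$ is Cartier. For $n=4$ this argument is not available, since canonical threefolds have arbitrarily large index. We replace it by the following statement.

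\begin{theorem}\label{theoremfixed}
There exists a constant $\delta>0$ with the following property. Let $T$ be a projective threefold with canonical singularities such that $K_T$ is ample. Let $R\subset T$ be a prime divisor that is fixed pointwise by some automorphism $\sigma\neq{\rm id}$ of $T$. Then
$$
K_T^2\cdot R\geq\delta.
$$
\end{theorem}

Neither the volume nor the index of $T$ is assumed to be bounded. We do not know the analogue of Theorem \ref{theoremfixed} in higher dimension, and so the isotrivial case remains open for $n\geq 5$ (cf.\ Remark \ref{remarkconverse}).

\subsection{Outline of the paper}

A natural attempt at Theorem \ref{theoremfixed} is the following. Let $S$ be the normalisation of $R$ and let $D$ be the restriction of $K_T$ to $S$. If $D^2$ is small, then adjunction and the Hodge index theorem on the threefold give
$$
K_S\cdot D\leq 2D^2.
$$
On the other hand, suppose that the volume of $K_S+lD$ is bounded from below for some bounded $l$. Then the Hodge index theorem on the surface gives $(K_S+lD)\cdot D\geq c\sqrt{D^2}$ with a universal $c>0$, and the two inequalities bound $D^2$ from below. Birkar's theorem on polarised varieties \cite{Bir23} provides such a volume bound, but only if the log discrepancies of $S$ are bounded away from zero at the points where $D$ has large index. This is not a local consequence of our assumptions: the plane $\{x=0\}$ in the terminal singularity $\frac1r(-1,1,1)$ is fixed by a reflection and has minimal log discrepancy $2/r$.

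We therefore change the birational model. We fix a small number $t>0$ and pass to a minimal model for $K+tR$, starting from a resolution of $T$. The gap theorem for minimal log discrepancies of threefolds \cite{Jia21,LX21} guarantees that $R$ is not contracted, and so the resulting pair is terminal. In Section \ref{sectionlocal} we show that this forces $S$ to be $t$-lc at all the points of large index. In Section \ref{sectionfixed} we carry out the argument above on the new model and return to $T$ by the Khovanskii--Teissier inequality. The idea of gaining control on singularities by a small fixed perturbation of the canonical class has a precedent in the work of Pereira, Spicer and Svaldi on foliated surfaces \cite{PS19,SS23}.

In Section \ref{sectionchern} we express $\gamma(X)$ in terms of the Iitaka fibration, following \cite{Gra94,HS21}, and prove Theorems \ref{theoremgeneral} and \ref{theoremmain}.

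\section{Notation and basic facts}\label{sectionnotation}

We work over $\C$ and use the terminology of \cite{KM98}. We write $a(F,W,\Delta)$ for the discrepancy of a prime divisor $F$ over a pair $(W,\Delta)$; its log discrepancy is $a(F,W,\Delta)+1$. The pair is terminal if $a(F,W,\Delta)>0$ for every $F$ that is exceptional over $W$. A normal $\Q$-Gorenstein variety is $t$-lc if all its log discrepancies are at least $t$. The index of a point $p\in W$ is the Cartier index of $K_W$ at $p$.

\subsection{Intersection numbers}

Let $A$ and $B$ be nef $\Q$-Cartier divisors on a projective variety of dimension $d$. If $B-A$ is pseudoeffective and $N_1,\ldots,N_{d-j}$ are nef, then
\begin{equation}\label{monotone}
B^j\cdot N_1\cdots N_{d-j}\geq A^j\cdot N_1\cdots N_{d-j},
\end{equation}
as one sees by replacing the factors one at a time. If $d=3$, we have the Khovanskii--Teissier and Hodge index inequalities
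\begin{equation}\label{hodge}
(A^2\cdot B)^3\geq (A^3)^2\,B^3,\qquad (B^2\cdot R)^2\geq B^3\,(B\cdot R^2),
\end{equation}
where $R$ is an arbitrary $\Q$-Cartier divisor (cf.\ \cite[Sect.1.6]{Laz04}).

\subsection{Boundedness results}

\begin{theorem}\label{theoremvolume}\cite{HM06,Tak06,Tsu06}
For every $n$ there exists $v_n>0$ such that $K_Y^n\geq v_n$ for every projective $n$-fold $Y$ with canonical singularities and $K_Y$ nef and big.
\end{theorem}

\begin{theorem}\label{theorembirkar}\cite[Cor.1.2]{Bir23}
For every $t>0$ there exist positive integers $b$ and $l$ with the following property. If $S$ is a projective $t$-lc surface and $N$ is a nef and big integral Weil divisor on $S$, then $|b(K_S+lN)|$ defines a birational map.
\end{theorem}

\begin{theorem}\label{theoremiitaka}\cite[Thm.1.2]{BZ16}
For every $n$ there exists a positive integer $e=e(n)$ such that $|eK_Y|$ defines the Iitaka fibration of every smooth projective $n$-fold $Y$ with $\kappa(Y)\geq n-2$.
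\end{theorem}

The constant in \cite{BZ16} also depends on the index of the general fibre and on the middle Betti number of its canonical cover. Both are bounded for curves and minimal surfaces of Kodaira dimension zero.

\subsection{Singularities of threefolds}

The next result is Jiang's gap theorem. By Liu and Xiao one can take $m=14$.

\begin{theorem}\label{theoremgap}\cite{Jia21,LX21}
There exists an integer $m\geq 5$ with the following property. If $W$ is a normal projective $\Q$-Gorenstein threefold such that $a(F,W,0)\geq-\frac1m$ for every prime divisor $F$ over $W$, then $W$ has canonical singularities.
\end{theorem}

\begin{notation}
We fix such an integer $m$ for the whole paper and set $t:=1/m$.
\end{notation}

Terminal threefold singularities are isolated. We need the following facts about them.

\begin{theorem}\label{theoremterminal}
Let $(W,p)$ be a terminal threefold germ of index $r$, and let $(U,0)\rightarrow(W,p)$ be the index one cover. Its Galois group $\mu_r$ acts freely on $U\setminus\{0\}$.
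\begin{enumerate}[\rm a)]
\item \cite[Cor.5.2]{Kaw88} If $L$ is a $\Q$-Cartier Weil divisor on $W$, then $rL$ is Cartier.
\item \cite{Kaw92} If $r>1$, there is a prime divisor $F$ with centre $p$ such that $a(F,W,0)=1/r$.
\item \cite{Mor85}, \cite[Sect.6]{Rei87} Suppose that $r\geq 5$. Then for a suitable generator of $\mu_r$ and some integer $a$ prime to $r$, one of the following holds: either $U$ is smooth and $\mu_r$ acts with weights $(a,-a,1)$, or $U$ is an isolated hypersurface singularity
$$
\{xy+f(z,w)=0\}\subset\C^4,
$$
where $\mu_r$ acts with weights $(a,-a,1,0)$ and $f$ is invariant.
\end{enumerate}
\end{theorem}

\section{Fixed divisors at terminal points}\label{sectionlocal}

\begin{proposition}\label{propositionlocal}
Let $W$ be a terminal threefold, and let $\sigma\neq{\rm id}$ be an automorphism of finite order. Let $R\subset W$ be a $\Q$-Cartier prime divisor that is fixed pointwise by $\sigma$, and suppose that the pair $(W,tR)$ is terminal. Let $p\in R$ be a point where $W$ has index $r\geq m$.

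Then the normalisation $S$ of $R$ is $t$-lc at every point lying over $p$.
\end{proposition}

\begin{proof}
We work with analytic germs. Let $q:(U,0)\rightarrow(W,p)$ be the index one cover.

{\em Step 1. Lifting the automorphism.}
The index one cover is canonically attached to the germ, so $\sigma$ lifts to $U$. The lifts of the powers of $\sigma$ form a finite group $\Lambda$ that contains $\mu_r$ as a normal subgroup with cyclic quotient. The group $\Lambda$ acts on the fibre of the line bundle $\omega_U$ at $0$ by a character. This character is injective on $\mu_r$, since $p$ has index $r$. It is invariant under conjugation, so $\mu_r$ is central in $\Lambda$. As $\Lambda/\mu_r$ is cyclic, $\Lambda$ is abelian. We embed $U$ equivariantly in its Zariski tangent space and choose coordinates in which $\Lambda$ acts diagonally.

Let $R_0$ be an irreducible component of $q^{-1}(R)$. A lift of $\sigma$ maps every point of $R_0$ into its own $\mu_r$-orbit. Since $R_0$ is irreducible, some lift $g\in\Lambda$ of $\sigma$ fixes $R_0$ pointwise, and $g\neq 1$ because $\sigma\neq{\rm id}$. Every germ of $S$ over $p$ is the quotient of the normalisation of such a component $R_0$ by its stabiliser in $\mu_r$.

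Since $r\geq m\geq 5$, Theorem \ref{theoremterminal},c) applies.

{\em Step 2. Suppose that $U$ is smooth.}
We denote the coordinates by $x,y,z$, in such a way that their $\mu_r$-weights are $(a,-a,1)$. The surface $R_0$ is fixed by a non-trivial diagonal matrix, so it is a coordinate plane. If $R_0=\{z=0\}$, then $R_0/\mu_r$ is a Du Val singularity of type $A_{r-1}$ and we are done.

By symmetry we may thus suppose that $R_0=\{x=0\}$, so that $R_0/\mu_r$ is the cyclic quotient singularity $\frac1r(-a,1)$. Its minimal log discrepancy is the minimum of the numbers $\beta+\zeta$, where
$$
\beta=\Big\{\frac{-ka}{r}\Big\},\qquad\zeta=\frac kr,\qquad 0<k<r.
$$
Fix such a $k$. Since $a$ is prime to $r$ we have $0<\beta<1$. Thus $(1-\beta,\beta,\zeta)$ is a point of the lattice $\Z^3+\Z\,\frac1r(a,-a,1)$ with positive coordinates, hence a positive integral multiple of the primitive vector of a toric divisor with centre $p$. The germ $W$ is $\Q$-factorial and $q(R_0)\leq R$, so the toric pair $(W,t\,q(R_0))$ is terminal. Evaluating its log discrepancy function at our lattice point we obtain
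$$
(1-t)(1-\beta)+\beta+\zeta>1,
$$
that is, $\zeta>t(1-\beta)$. Therefore $\beta+\zeta>t$.

{\em Step 3. Suppose that $U$ is singular.}
Then $U\subset\C^4$ is defined by a $\Lambda$-semi-invariant function $\varphi$. By Theorem \ref{theoremterminal},c) the function $\varphi$ is $\mu_r$-invariant, and its quadratic part contains the product of two of our coordinates, say $x$ and $y$, of weights $a$ and $-a$. The two remaining coordinates $z$ and $w$ have weights $1$ and $0$. Since $2a\not\equiv 0\bmod r$, the monomials $x^2$ and $y^2$ do not occur, so the Hessian of $\varphi$ with respect to $x,y$ is non-degenerate. By the equivariant Morse lemma with parameters we may suppose that
$$
\varphi=xy+f(z,w),
$$
the action of $\Lambda$ still being diagonal. The function $f$ vanishes to order at least two, since $U$ is singular. Moreover $f(0,w)\not\equiv 0$, since $\mu_r$ fixes the $w$-axis and acts freely on $U\setminus\{0\}$.

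We claim that every component $R_0$ of $q^{-1}(R)$ lies in $\{z=0\}$ or in $\{w=0\}$. Otherwise the element $g$ from Step 1 leaves both $z$ and $w$ invariant. It then leaves $f\neq 0$ invariant, hence also $xy$. Since $g\neq 1$, it acts non-trivially on both $x$ and $y$. Its fixed locus in $U$ is thus the curve $\{x=y=f=0\}$, a contradiction.

The divisor $U\cap\{z=0\}$ is the normal surface $\{xy+f(0,w)=0\}$. Its quotient by $\mu_r$ is given by $x^ry^r=(-f(0,w))^r$ in the coordinates $x^r,y^r,w$, so it is a Du Val singularity of type $A$. Hence it is sufficient to show that no component of $q^{-1}(R)$ lies in $\{w=0\}$.

Arguing by contradiction, suppose that there is such a component. We first show that
\begin{equation}\label{containsw}
q^{-1}(R)\geq{\rm div}_U(w).
\end{equation}
If $f(z,0)\not\equiv 0$, then ${\rm div}_U(w)$ is a prime divisor and this is clear. Otherwise we have $f=wh$ and ${\rm div}_U(w)=P+P'$, where
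$$
P=\{x=w=0\},\qquad P'=\{y=w=0\}.
$$
Here $h(0,0)=0$, and $h(z,0)\not\equiv 0$ because the singularity of $U$ is isolated. Thus the surface $\{y=h=0\}\subset U$ meets $P$ exactly in the origin. This shows that $P$ is not $\Q$-Cartier, and by symmetry neither is $P'$. Yet $q^{-1}(R)$ is $\Q$-Cartier, and its components are among $P$, $P'$ and the Cartier divisor $U\cap\{z=0\}$. Since it contains one of the two planes, it contains both. This proves \eqref{containsw}.

The function $w$ is $\mu_r$-invariant, so it descends to a function on $W$ vanishing at $p$. By \eqref{containsw} the divisor $R-{\rm div}_W(w)$ is effective and $\Q$-Cartier. For the divisor $F$ given by Theorem \ref{theoremterminal},b) we obtain
$$
a(F,W,tR)\leq\frac1r-t\,{\rm ord}_F(w)\leq\frac1r-\frac1m\leq 0.
$$
This contradicts the assumption that $(W,tR)$ is terminal.
\end{proof}

\section{The canonical degree of a fixed divisor}\label{sectionfixed}

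In this section $T$, $\sigma$ and $R$ are as in Theorem \ref{theoremfixed}. Since $T$ is of general type, $\sigma$ has finite order.

\subsection{Changing the model}

\begin{lemma}\label{lemmamodel}
There exists a projective terminal threefold $W$, birational to $T$, with the following properties:
\begin{enumerate}[\rm a)]
\item The map $\sigma$ induces an automorphism of $W$. The strict transform $R_W$ of $R$ is a $\Q$-Cartier prime divisor that is fixed pointwise by $\sigma$.
\item The pair $(W,tR_W)$ is terminal.
\item The divisor $H:=K_W+tR_W$ is nef and big, and $H^2\cdot R_W>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\rightarrow T$ be a projective $\sigma$-equivariant resolution. The strict transform $R_Z$ of $R$ is a component of the fixed locus of $\sigma$, so it is smooth. Hence
\begin{equation}\label{startdiscrepancy}
a(F,Z,tR_Z)\geq 1-t>0
\end{equation}
for every divisor $F$ that is exceptional over $Z$ \cite[Cor.2.31]{KM98}. The divisor $R_Z$ has discrepancy $-t$, and every other prime divisor on $Z$ has discrepancy zero.

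The divisor $K_Z+tR_Z$ is big. We run a $\langle\sigma\rangle$-equivariant MMP for the klt threefold pair $(Z,tR_Z)$ (cf.\ \cite[Sect.2.2]{KM98}, \cite{Pro21}). It ends with a pair $(W,\Delta_W)$ such that $K_W+\Delta_W$ is nef and big, and every $\sigma$-invariant Weil divisor on $W$ is $\Q$-Cartier. By the base point free theorem $K_W+\Delta_W$ defines a birational morphism $W\rightarrow W^c$ onto the log canonical model.

We claim that $R_Z$ is not contracted by $Z\dashrightarrow W^c$. Otherwise the boundary on $W^c$ is zero, so $K_{W^c}$ is an ample $\Q$-Cartier divisor. Discrepancies do not decrease under the MMP and $W\rightarrow W^c$ is crepant, so
$$
a(F,W^c,0)\geq a(F,Z,tR_Z)\geq-t
$$
for every prime divisor $F$ over $W^c$. By Theorem \ref{theoremgap} the threefold $W^c$ has canonical singularities. By the uniqueness of the canonical model, the birational map $T\dashrightarrow W^c$ is then an isomorphism. This is absurd, since it contracts $R$.

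Thus $\Delta_W=tR_W$, where $R_W$ is an invariant prime divisor that is not contracted by $W\rightarrow W^c$. This gives a) and c). Let now $F$ be exceptional over $W$. If $F$ is exceptional over $Z$, then $a(F,W,tR_W)>0$ by \eqref{startdiscrepancy}. If not, $F$ is a divisor on $Z$, distinct from $R_Z$, that is contracted by the MMP. Its discrepancy increases strictly \cite[Lemma 3.38]{KM98}, so it is again positive. This proves b). Since $R_W$ is effective and $\Q$-Cartier, $W$ is terminal.
\end{proof}

The next lemma compares the two models.

\begin{lemma}\label{lemmacompare}
Set $v:=K_T^3$. Then we have $H^3\geq v$ and
$$
t\,K_T^2\cdot R\ \geq\ v\left(\Big(1+\frac{t\,H^2\cdot R_W}{v}\Big)^{1/3}-1\right).
$$
\end{lemma}

\begin{proof}
Let $\alpha:Y\rightarrow T$ and $\beta:Y\rightarrow W$ be a common resolution, and let $R_Y$ be the strict transform of $R$. Set $A:=\alpha^*K_T$ and $B:=\beta^*H$. With compatible choices of canonical divisors we write
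$$
K_Y=A+E_1=\beta^*K_W+E_2.
$$
The divisor $E_1$ is effective and $\alpha$-exceptional. Since $W$ is terminal, $E_2$ is effective and its components are exactly the $\beta$-exceptional prime divisors. The divisor $E_2-E_1=A-\beta^*K_W$ is $\beta$-nef, and $\beta_*(E_1-E_2)$ is effective. By the negativity lemma \cite[Lemma 3.39]{KM98} we obtain $E_1\geq E_2$. In particular every $\beta$-exceptional divisor is $\alpha$-exceptional. It follows that
$$
B=A+tR_Y+P,\qquad P:=(E_1-E_2)+t(\beta^*R_W-R_Y),
$$
where $P$ is effective and $\alpha$-exceptional.

Thus we have $A^2\cdot P=0$ and
$$
A^2\cdot B=v+t\,K_T^2\cdot R.
$$
Since $A$ and $B$ are nef, \eqref{monotone} gives
$$
H^3=B^2\cdot A+t\,B^2\cdot R_Y+B^2\cdot P\geq v+t\,H^2\cdot R_W.
$$
Now apply the first inequality in \eqref{hodge}.
\end{proof}

\subsection{The estimate on the new model}

\begin{proposition}\label{propositionestimate}
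There exists a constant $\delta_0>0$, independent of $T$, $\sigma$ and $R$, such that $H^2\cdot R_W\geq\delta_0$.
\end{proposition}

\begin{proof}
Let $\nu:S\rightarrow R_W\subset W$ be the normalisation, and set
$$
D:=\nu^*H,\qquad d:=D^2=H^2\cdot R_W>0.
$$
We may suppose that $d\leq v_3$, where $v_3$ is the constant from Theorem \ref{theoremvolume}.

{\em Step 1. An upper bound for $K_S\cdot D$.}
The fixed locus of $\sigma$ in the smooth locus of $W$ is smooth, and $W$ has only finitely many singular points. Hence the usual adjunction formula holds on the complement of a finite subset of the normal surface $S$. Therefore $K_S$ is $\Q$-Cartier and
$$
K_S\sim_\Q\nu^*(K_W+R_W)=\nu^*(H+(1-t)R_W).
$$
By Lemma \ref{lemmacompare} we have $H^3\geq K_T^3\geq v_3\geq d$. The second inequality in \eqref{hodge} thus yields $H\cdot R_W^2\leq d^2/H^3\leq d$. We obtain
\begin{equation}\label{upper}
K_S\cdot D=d+(1-t)\,H\cdot R_W^2\leq 2d.
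\end{equation}

{\em Step 2. A $t$-lc model carrying an integral polarisation.}
Let $\Xi\subset W$ be the finite set of points of index at least $m$. Let $\rho:S'\rightarrow S$ be the projective birational morphism that is the minimal resolution over $S\setminus\nu^{-1}(\Xi)$ and an isomorphism near $\nu^{-1}(\Xi)$. By Lemma \ref{lemmamodel} and Proposition \ref{propositionlocal} the surface $S'$ is $t$-lc.

The divisor $mH=mK_W+R_W$ is a $\Q$-Cartier Weil divisor. By Theorem \ref{theoremterminal},a) its multiple $m!\,H$ is Cartier on $W\setminus\Xi$. The corresponding line bundle pulls back to a line bundle on the complement of a finite subset of $S'$. This defines an integral Weil divisor $N$ on $S'$ such that
$$
N\sim_\Q m!\,\rho^*D.
$$
In particular $N$ is nef and big.

{\em Step 3. Conclusion.}
Let $b$ and $l$ be the integers given by Theorem \ref{theorembirkar}; they depend only on $t$. Let $\tau:S''\rightarrow S'$ be a resolution on which the moving part $M$ of $|b(K_{S'}+lN)|$ is base point free. Since $|M|$ defines a birational morphism, we have $M^2\geq 1$. The divisor $b(K_{S'}+lN)-\tau_*M$ is linearly equivalent to an effective divisor and $D$ is nef. Hence the Hodge index theorem on $S''$ gives
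$$
b\,(K_{S'}+lN)\cdot\rho^*D\ \geq\ M\cdot\tau^*\rho^*D\ \geq\ \sqrt{M^2\,D^2}\ \geq\ \sqrt d.
$$
By the projection formula and \eqref{upper}, the left hand side is at most $b\,(2+l\,m!)\,d$. Since $d>0$, the statement holds with
$$
\delta_0:=\min\left\{v_3,\ \frac{1}{b^2(2+l\,m!)^2}\right\}.
$$
\end{proof}

\subsection{Proof of Theorem \ref{theoremfixed}}

\begin{proof}
The function $v\big((1+x/v)^{1/3}-1\big)$ is increasing in $x>0$. It is also increasing in $v>0$, since $s\mapsto(1+s)^{1/3}-1$ is concave and vanishes at zero. By Theorem \ref{theoremvolume}, Lemma \ref{lemmacompare} and Proposition \ref{propositionestimate} we obtain
$$
K_T^2\cdot R\ \geq\ \delta:=\frac{v_3}{t}\left(\Big(1+\frac{t\,\delta_0}{v_3}\Big)^{1/3}-1\right)>0.
$$
\end{proof}

\section{The second Chern class}\label{sectionchern}

Let $X$ be a good minimal model of dimension $n\geq 3$. We denote by $f:X\rightarrow V$ its Iitaka fibration and write $K_X\sim_\Q f^*L$, with $L$ an ample $\Q$-divisor on the normal projective variety $V$.

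\begin{lemma}\label{lemmaiitaka}
Suppose that $\kappa(X)\in\{n-2,n-1\}$, and let $e=e(n)$ be as in Theorem \ref{theoremiitaka}. Then there exist a resolution $\mu:V'\rightarrow V$ and a base point free divisor $M$ on $V'$ such that $|M|$ defines a birational morphism and $e\,\mu^*L-M$ is pseudoeffective.
\end{lemma}

\begin{proof}
Since $X$ is terminal, it has the same pluricanonical systems as its resolutions. Thus the map defined by $|eK_X|$ is of the form $\psi\circ f$, with $\psi:V\dashrightarrow\PP^s$ birational onto its image. We choose $V'$ such that $\psi\circ\mu$ is a morphism and set $M:=(\psi\circ\mu)^*\sO(1)$.

Let $p:X'\rightarrow X$ be a resolution such that $f$ induces a morphism $f':X'\rightarrow V'$. The moving part of $|eK_X|$ on $X'$ is $f'^*M$. Hence
$$
f'^*(e\,\mu^*L-M)\sim_\Q e\,p^*K_X-f'^*M
$$
is $\Q$-linearly equivalent to an effective divisor. Since $f'_*\sO_{X'}=\sO_{V'}$, the same holds for $e\,\mu^*L-M$.
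\end{proof}

\subsection{Elliptic fibrations}\label{subsectionelliptic}

Suppose that $\kappa(X)=n-1$. We recall a construction from \cite{Gra94}, \cite[Sect.2]{HS21}. Fix $k>0$ such that $kL$ is very ample. Let $C\subset V$ be the intersection of $n-2$ general members of $|kL|$, and set $\Sigma:=f^{-1}(C)$.

The curve $C$ avoids any given closed subset of codimension at least two, in particular the image of the singular locus of $X$. By Bertini's theorem $C$ and $\Sigma$ are smooth. The normal bundle of $\Sigma$ and a multiple of $K_\Sigma$ are pull-backs from $C$. Thus $\Sigma\rightarrow C$ is a relatively minimal elliptic surface, and the normal bundle sequence gives
\begin{equation}\label{euler}
k^{n-2}\,\gamma(X)=c_2(\Sigma)=\sum_{c\in C}\chi_{\rm top}(\Sigma_c).
\end{equation}
All the terms in this sum are non-negative integers. The term at $c$ is zero if and only if $\Sigma_c$ is a multiple of a smooth elliptic curve \cite[Ch.V.7]{BHPV04}.

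\begin{lemma}\label{lemmanonisotrivial}
If the $j$-invariant of the general fibre of $f$ is not constant, then $\gamma(X)\geq e^{-(n-2)}$.
\end{lemma}

\begin{proof}
In Lemma \ref{lemmaiitaka} we may suppose, after further blow-ups, that the $j$-invariant defines a morphism $j:V'\rightarrow\PP^1$. Let $J$ be a general fibre. The morphism $\mu$ is an isomorphism over a neighbourhood of $C$, so
$$
\deg(j|_C)=k^{n-2}(\mu^*L)^{n-2}\cdot J.
$$
If $j|_C$ has a pole of order $s$ at $c$, then $\Sigma_c$ is of type $I_s^*$ or is a multiple of a fibre of type $I_s$. In both cases $\chi_{\rm top}(\Sigma_c)\geq s$. By \eqref{euler} and \eqref{monotone} we obtain
$$
\gamma(X)\geq(\mu^*L)^{n-2}\cdot J\geq e^{-(n-2)}\,M^{n-2}\cdot J.
$$
The divisor $J$ passes through a general point of $V'$, so it is not contracted by the birational morphism defined by $|M|$. Thus $M^{n-2}\cdot J$ is a positive integer.
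\end{proof}

In the isotrivial case we use the structure theorem of Hao and Schreieder.

\begin{theorem}\label{theoremHS}\cite[Thm.1.6]{HS21}
Suppose that the general fibres of $f$ are pairwise isomorphic. Then there exist an elliptic curve $E$, a normal projective variety $T$ with $K_T$ ample, and a finite group $G$ acting faithfully on $T$ and on $E$, with the following properties:
\begin{enumerate}[\rm a)]
\item The quotient $(T\times E)/G$ by the diagonal action has canonical singularities.
\item We have $V\simeq T/G$, and $X$ is connected by a sequence of flops over $V$ to a terminalisation of $(T\times E)/G$.
\end{enumerate}
\end{theorem}

Since $G$ acts faithfully on both factors, the diagonal action is free in codimension one. Hence $T\times E$ has canonical singularities \cite[Prop.5.20]{KM98}, and so does $T$. For the same reason, b) implies that the quotient map $\pi:T\rightarrow V$ satisfies
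\begin{equation}\label{pullback}
K_T\sim_\Q\pi^*L.
\end{equation}

\begin{lemma}\label{lemmaisotrivial}
In the situation of Theorem \ref{theoremHS}, suppose that $\gamma(X)>0$. Then there exists a prime divisor $R\subset T$, fixed pointwise by a non-trivial element of $G$, such that
$$
\gamma(X)\geq\frac1{12}\,K_T^{n-2}\cdot R.
$$
\end{lemma}

\begin{proof}
{\em Step 1. The singular fibres.}
By Bertini's theorem $\tilde C:=\pi^{-1}(C)$ is a smooth curve. The surface $\Sigma$ is birational over $C$ to $(\tilde C\times E)/G$. Let $\tilde c\in\tilde C$ be a point with stabiliser $I\subset G$, and set $c:=\pi(\tilde c)$.

If $I$ acts on $E$ by translations, then $(\tilde C\times E)/G$ is smooth along the fibre over $c$, and this fibre is a multiple of a smooth elliptic curve. By the uniqueness of the relatively minimal model we get $\chi_{\rm top}(\Sigma_c)=0$. If $I$ does not act by translations, then the monodromy of $H^1(E,\Z)$ around $c$ is non-trivial, so $\chi_{\rm top}(\Sigma_c)\geq 1$.

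Since $\gamma(X)>0$, the second case occurs by \eqref{euler}. The curve $\tilde C$ avoids all the components of codimension at least two of the fixed loci of the elements of $G$. Hence there is a prime divisor $R\subset T$ that is fixed pointwise by some $\sigma\in G$ which is not a translation of $E$. Set $\Gamma:=\pi(R)$. The general curve $C$ meets $\Gamma$ in $k^{n-2}L^{n-2}\cdot\Gamma$ distinct points, and each of them contributes at least one to \eqref{euler}. Thus we have
\begin{equation}\label{gammaGamma}
\gamma(X)\geq L^{n-2}\cdot\Gamma.
\end{equation}

{\em Step 2. The degree of $R\rightarrow\Gamma$.}
Let $G_R\subset G$ be the stabiliser of $R$, and let $I_R\subset G_R$ be the normal subgroup that fixes $R$ pointwise. The group $I_R$ acts faithfully on the normal line at a general point of $R$, so it is cyclic. It contains $\sigma$, so its generator is not a translation of $E$. Therefore the fixed locus of $I_R$ in $E$ is not empty and has at most four points. This set is permuted by $G_R$, and the stabiliser of a point in ${\rm Aut}(E)$ has order at most six. Hence $|G_R|\leq 24$ and
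$$
\deg(R\rightarrow\Gamma)=|G_R/I_R|\leq 12.
$$
By \eqref{pullback} and the projection formula we get $K_T^{n-2}\cdot R\leq 12\,L^{n-2}\cdot\Gamma$. We conclude by \eqref{gammaGamma}.
\end{proof}

\subsection{Proof of Theorem \ref{theoremgeneral}}

\begin{proof}
We distinguish cases according to the Kodaira dimension.

{\em 1st case. $\kappa(X)\leq n-3$.} Then $K_X^{n-2}\equiv 0$, so $\gamma(X)=0$.

{\em 2nd case. $\kappa(X)=n-2$.} The general fibre $F$ of $f$ lies in the smooth locus of $X$ and has trivial normal bundle, so
$$
\gamma(X)=L^{n-2}\,c_2(F).
$$
The surface $F$ is minimal of Kodaira dimension zero, so $c_2(F)$ is a non-negative integer. By Lemma \ref{lemmaiitaka} and \eqref{monotone} we have $e^{n-2}L^{n-2}\geq M^{n-2}\geq 1$. Thus $\gamma(X)=0$ or $\gamma(X)\geq e^{-(n-2)}$.

{\em 3rd case. $\kappa(X)=n-1$.} If the general fibres are not pairwise isomorphic, then $\gamma(X)\geq e^{-(n-2)}$ by Lemma \ref{lemmanonisotrivial}.

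{\em 4th case. $\kappa(X)=n$.} The Miyaoka--Yau inequality \cite[Thm.1.1]{GKPT19} and Theorem \ref{theoremvolume} give
$$
\gamma(X)\geq\frac{n}{2n+2}\,K_X^n\geq\frac{n}{2n+2}\,v_n.
$$

Hence we can take $\varepsilon_n:=\min\{e^{-(n-2)},\frac{n}{2n+2}v_n\}$.
\end{proof}

\subsection{Proof of Theorem \ref{theoremmain}}

\begin{proof}
We have $\gamma(X)\geq 0$ by \cite{Miy87}. Suppose that $0<\gamma(X)<\varepsilon_4$. By Theorem \ref{theoremgeneral} we are in the situation of Theorem \ref{theoremHS}, where $T$ is a canonical threefold with $K_T$ ample. Lemma \ref{lemmaisotrivial} and Theorem \ref{theoremfixed} now give $\gamma(X)\geq\delta/12$. Thus the theorem holds with $\varepsilon:=\min\{\varepsilon_4,\delta/12\}$.
\end{proof}

\begin{remark}\label{remarkconverse}
An estimate of the type of Theorem \ref{theoremfixed} is necessary for the gap in every dimension. Let $T$ be a projective variety of dimension $n-1$ with canonical singularities and $K_T$ ample. Let $\sigma$ be an involution of $T$, and let $R_\sigma$ be the sum of the prime divisors that it fixes pointwise. We let $\sigma$ act by $-1$ on an elliptic curve $E$.

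If $Z\rightarrow T$ is an equivariant resolution, then $(Z\times E)/\langle\sigma\rangle$ is canonical by the Reid--Tai criterion. Since $K_{Z/T}$ is effective, $(T\times E)/\langle\sigma\rangle$ is canonical too. A $\Q$-factorial terminalisation $X$ of this quotient is a good minimal model of dimension $n$. All the singular fibres in \eqref{euler} are of type $I_0^*$, so
$$
\gamma(X)=6\,K_T^{n-2}\cdot R_\sigma.
$$
Thus a gap for $\gamma$ in dimension $n$ bounds $K_T^{n-2}\cdot R_\sigma$ from below whenever $R_\sigma\neq 0$. Conversely, Theorem \ref{theoremgeneral} and Lemma \ref{lemmaisotrivial} show that the analogue of Theorem \ref{theoremfixed} in dimension $n-1$ implies the gap for good minimal models of dimension $n$.
\end{remark}

\end{document}
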